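\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\C{{\mathbf{C}}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{{\operatorname{tr}\,}}
\newcommand\dv{{\operatorname{div}\,}}
\newcommand\loc{{\operatorname{loc}}}
\renewcommand\Re{{\operatorname{Re}\,}}
\renewcommand\Im{{\operatorname{Im}\,}}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
  \newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}
  \newtheorem{example}[subsection]{Example}
\theoremstyle{definition}
  \newtheorem{definition}[subsection]{Definition}

\begin{document}

\title[The Landau speed limit for Gross--Pitaevskii]{The Landau speed limit for finite energy solutions of the Gross--Pitaevskii equation}
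\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55, 35B40, 35Q31}

\begin{abstract}
We consider arbitrary finite energy solutions of the Gross--Pitaevskii equation $iu_t+\Delta u=(|u|^2-1)u$. In three dimensions we prove that no persistent disturbance of the density can outrun sound: if $1-|u|^2$ stays locally bounded away from zero in $L^2$ along a continuous path $x(t)$, then $|x(t)-x(s)|\le c|t-s|+L$ for every $c>\sqrt2$, with $L$ uniform over solutions of bounded energy. The constant $\sqrt 2$ is sharp. In two and three dimensions we also prove that the time-averaged local energy decays along every supersonic ray, at a logarithmic and a polynomial rate respectively. In particular there are no supersonic travelling breathers. These results extend Gravejat's theorem on supersonic travelling waves to time-dependent solutions, with no hypothesis of smallness, symmetry, spatial decay or compactness. The proofs use only the conservation of mass and momentum, and so apply also to weak solutions of the isentropic Euler equations.
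\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the speed at which localised structures, such as vortex rings, can move in solutions of the Gross--Pitaevskii equation
\begin{equation}\label{gp}
iu_t+\Delta u=(|u|^2-1)u,\qquad u:\R\times\R^d\to\C .
\end{equation}
The equation has infinite speed of propagation, and every one of its linear wave packets is faster than sound. We show that the speed of sound is nevertheless an upper bound for the mean speed of anything that fails to disperse.

\subsection{Hypotheses on the equation}

We take $d\in\{2,3\}$ in \eqref{gp}. The energy density and the energy are
$$ e(u):=\frac12|\nabla u|^2+\frac14(1-|u|^2)^2,\qquad E(u):=\int_{\R^d}e(u)\ dx .$$
Linearising at $u=1$ gives the Bogoliubov dispersion relation $\omega(\xi)=|\xi|\sqrt{2+|\xi|^2}$. Its slope $\sqrt2$ at the origin is the \emph{speed of sound}.

\subsection{Hypotheses on the solution}

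\begin{definition}[Solutions]
A \emph{solution of energy at most $E$} on an interval $I$ is a function $u\in C(I;H^1_\loc(\R^d))$ which obeys \eqref{gp} in the sense of distributions and satisfies $E(u(t))\le E$ for all $t\in I$.
\end{definition}

By a theorem of G\'erard \cite{gerard}, every $u_0\in H^1_\loc(\R^d)$ of finite energy launches a global solution with conserved energy, so our results apply to all such data. Finite energy places $1-|u|^2$ in $L^2$ but not in $L^1$. We never assume that the renormalised mass $\int(1-|u|^2)$ exists.

\subsection{The Landau criterion}

Landau \cite{landau} argued that an object moving through a superfluid faster than $\inf_\xi\omega(\xi)/|\xi|$ can lose energy by emitting excitations. For \eqref{gp} this critical speed is $\sqrt2$, and the emission is a form of Cherenkov radiation. One is led to expect that no localised structure in the fluid can sustain a supersonic speed.

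For travelling waves $u(t,x)=U(x-vt)$ this is known. Jones, Putterman and Roberts \cite{jr,jpr} predicted that nontrivial travelling waves of finite energy exist precisely at subsonic speeds. Gravejat proved that there are none with $|v|>\sqrt2$ \cite{grav}, and none with $|v|=\sqrt2$ in the plane \cite{grav2}. Mari\c{s} \cite{maris08} extended the nonexistence theory to a large class of nonlinearities. Subsonic waves were first constructed by B\'ethuel and Saut \cite{bs}. They exist for all $0<|v|<\sqrt2$ when $d=3$ \cite{maris13}, and for almost all such speeds when $d=2$ \cite{br}.

These nonexistence proofs rest on the elliptic equation for $U$. They say nothing about a structure which oscillates, changes shape, accelerates, or is accompanied by radiation and by other structures. The time-dependent results that we know of are of a different kind. Scattering in three dimensions has been proved for small data with spatial weights \cite{gnt} or angular regularity \cite{ghn}. Cherenkov friction has been established by Fr\"ohlich and Gang \cite{fg} for a rigid particle coupled to the linearised field, under smallness assumptions. To our knowledge, the speed limit was open for general solutions of \eqref{gp}, and even for solutions which are periodic in a moving frame.

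\subsection{Main results for uniform motion}

Our first theorem, proved in Section \ref{ray-sec}, shows that an observer moving at a constant supersonic velocity sees the energy disappear.

\begin{theorem}[Decay along supersonic rays]\label{ray}
Let $E>0$ and let $v\in\R^d$ with $|v|>\sqrt2$. There exist $C,\gamma>0$, depending only on $d,E,|v|$, with the following property. If $u$ is a solution of energy at most $E$ on an interval $J$ of length $T\ge2$, and $x_0\in\R^d$, then
\begin{align*}
\frac1T\int_J\int_{|x-x_0-vt|\le T^{1/16}}e(u)\ dxdt&\le CT^{-\gamma}&&\text{if }d=3,\\
\frac1T\int_J\int_{|x-x_0-vt|\le \log T}e(u)\ dxdt&\le C(\log T)^{-\gamma}&&\text{if }d=2.
\end{align*}
\end{theorem}

\begin{corollary}[No supersonic breathers]\label{breather}
Let $u$ be a global solution of bounded energy such that $u(t+T_0,x+x_1)=e^{i\alpha}u(t,x)$ for some $T_0>0$, $x_1\in\R^d$ and $\alpha\in\R$. If $|x_1|>\sqrt2\,T_0$, then $u$ is a constant of modulus one.
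\end{corollary}

Gravejat's theorem is the case in which this identity holds for every $T_0$, with $x_1=vT_0$ and $\alpha=0$.

\begin{remark}
The function $e^{-iv\cdot x/2-i|v|^2t/4}u(t,x+vt)$ also solves \eqref{gp}, and is a perturbation of the uniform flow with velocity $-v$. Thus Theorem \ref{ray} says that a supersonic flow sweeps every finite energy perturbation, however large, out of each bounded region on average in time.
\end{remark}

\subsection{Main results for general motion}

A structure need not follow a straight line, and a priori it could exceed the speed of sound on average while never staying near any ray. In three dimensions we rule this out.

\begin{theorem}[Landau speed limit]\label{main}
Let $d=3$, let $E,R,\eps>0$, and let $c>\sqrt2$. There exists $L=L(E,R,\eps,c)$ with the following property. Suppose that $u$ is a solution of energy at most $E$ on $[a,b]$, and that $x:[a,b]\to\R^3$ is a continuous path with
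\begin{equation}\label{persist}
\int_{|y-x(t)|\le R}(1-|u(t,y)|^2)^2\ dy\ge\eps\qquad\text{for all }t\in[a,b].
\end{equation}
Then
$$ |x(b)-x(a)|\le c(b-a)+L .$$
In particular, if $u$ is a solution on $[0,+\infty)$ and \eqref{persist} holds for all $t\ge0$, then $\limsup_{t\to+\infty}|x(t)|/t\le\sqrt2$.
\end{theorem}

\begin{remark}
The travelling waves of \cite{maris13} show that $\sqrt2$ cannot be lowered. The theorem applies to every solution with the compactness property, in the sense that the functions $1-|u(t,x(t)+\cdot)|^2$ lie in a compact subset of $L^2\setminus\{0\}$ for some continuous $x(t)$. But \eqref{persist} is much weaker, since it places no restriction on the solution away from the path.
\end{remark}

Both theorems are special cases of a statement about the following class of systems.

\begin{definition}[Acoustic flows]\label{flow}
Let $d\ge2$, $c_s>0$, $\kappa\ge0$ and $A>0$. An \emph{acoustic flow} on an interval $I$ consists of a scalar field $\eta$, a vector field $j$, and a field $\Sigma$ of \emph{positive semidefinite} symmetric matrices on $I\times\R^d$, such that
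\begin{equation}\label{laws}
\eta_t+\dv j=0,\qquad j_t+c_s^2\nabla\eta-\kappa\nabla\Delta\eta+\dv\Sigma=0
\end{equation}
in the sense of distributions, and such that for almost every $t$
$$ \|\eta(t)\|_{L^1+L^2}+\|j(t)\|_{L^1+L^2}+\|\tr\Sigma(t)\|_{L^1}\le A .$$
\end{definition}

Solutions of \eqref{gp} give acoustic flows with $c_s=\sqrt2$, $\kappa=1$, and $\tr\Sigma$ comparable to $e(u)$; see Lemma \ref{gp-flow}.

\begin{theorem}[Speed limit for acoustic flows]\label{general}
Fix $d,c_s,\kappa,A$, and let $c_s<c\le V$.
\begin{itemize}
\item[(i)] There exist $C,\gamma>0$ such that, for every acoustic flow on an interval $J$ of length $T\ge2$, every $x_0\in\R^d$ and every $v$ with $c\le|v|\le V$,
$$ \frac1T\int_J\int_{|x-x_0-vt|\le r(T)}\tr\Sigma\ dxdt\le Cr(T)^{-\gamma}. $$
Here $r(T):=T^{1/(4d+4)}$ if $d\ge3$, and $r(T):=\log T$ if $d=2$.
\item[(ii)] Let $d\ge3$ and $R,\eps>0$. There exists $L$ such that, for every acoustic flow on $[a,b]$ and every $V$-Lipschitz path $p:[a,b]\to\R^d$,
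$$ |p(b)-p(a)|\le c(b-a)+V|F|+L, $$
where $F$ is the set of times $t\in[a,b]$ at which $\int_{|x-p(t)|\le R}\tr\Sigma\ dx<\eps$.
\end{itemize}
\end{theorem}

\begin{example}[Isentropic Euler]
Let $(\rho,j)$ be any weak solution of the isentropic Euler equations with pressure $\rho^q/q$, $q>1$. Write $\Pi(\rho):=(\rho^q-1-q(\rho-1))/q\ge0$, and suppose that the relative energy
$$ \int_{\R^d}\frac{|j|^2}{2\rho}+\frac{\Pi(\rho)}{q-1}\ dx $$
is bounded in time. Then $\eta:=\rho-1$, $j$ and $\Sigma:=j\otimes j/\rho+\Pi(\rho)\operatorname{Id}$ form an acoustic flow with $c_s=1$ and $\kappa=0$. Indeed, the energy controls $\eta$ and $j$ in $L^2$ on $\{\rho\le2\}$, and in $L^1$ on $\{\rho>2\}$. No entropy condition is needed.
\end{example}

\begin{remark}[What is not proved]
We do not exclude structures whose mean speed is exactly $\sqrt2$. In two dimensions we treat only uniform motion; the obstacle is described in Remark \ref{caustic}. Finally, Theorem \ref{main} concerns structures which persist. It does not by itself prevent a structure from dissolving into waves of small amplitude and forming again far away.
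\end{remark}

\subsection{Organisation of the paper}

Section \ref{not-sec} fixes notation, and Section \ref{motiv-sec} explains the argument informally. In Section \ref{law-sec} we derive the conservation laws and test them against free sound waves. Section \ref{surf-sec} describes the frequencies which resonate with a supersonic motion. Uniform motion is treated in Section \ref{ray-sec}, nearly uniform motion in Section \ref{near-sec}, and general motion in Section \ref{gen-sec}. The oscillatory integral bounds that we use are collected in Appendix \ref{disp-sec}.

\section{Notation}\label{not-sec}

We fix the parameters $d,c_s,\kappa,A,c,V$, together with intermediate speeds
$$ c_s<c_0<c_1<c_2<c .$$
We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ with $C$ depending only on these quantities, and we set $\langle x\rangle:=(1+|x|^2)^{1/2}$. The ball $\{|y|\le R\}$ is denoted $B_R$.

For symmetric matrices, $|M|$ is the operator norm and $\Sigma:M:=\tr(\Sigma M)$. If $\Sigma\ge0$, then $|\Sigma:M|\le|M|\,\tr\Sigma$, and $M\ge m\operatorname{Id}$ implies $\Sigma:M\ge m\,\tr\Sigma$. We write $n(\xi):=\xi\otimes\xi/|\xi|^2$.

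Fix a nonzero smooth radial function $\chi\ge0$ supported in the annulus $1\le|\xi|\le2$. Sound of wavelength $\lambda$ is described, after dividing both $t$ and $x$ by $\lambda$, by the dispersion relation
$$ \omega_\lambda(\xi):=|\xi|\sqrt{c_s^2+\kappa\lambda^{-2}|\xi|^2}. $$
We also regard $\chi$ and $\omega_\lambda$ as functions of $\rho=|\xi|$. We choose $\lambda_0\ge1$ so that
\begin{equation}\label{speeds}
c_s\le\omega_\lambda(\rho)/\rho\le\omega_\lambda'(\rho)\le c_0\qquad\text{for }1\le\rho\le2,\ \lambda\ge\lambda_0,
\end{equation}
and we always assume $\lambda\ge\lambda_0$. Every derivative of $\omega_\lambda$ is bounded on the annulus uniformly in $\lambda$.

\section{Motivation: using the sign of the stress to force radiation}\label{motiv-sec}

This section is heuristic and is not used later. Eliminating $j$ from \eqref{laws} gives
$$ \eta_{tt}-c_s^2\Delta\eta+\kappa\Delta^2\eta=\partial_i\partial_k\Sigma_{ik}. $$
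Suppose that $\eta$ is rapidly decreasing around the point $vt$, uniformly in time, and let $m:=\int\eta$. For a unit vector $\nu$ we then have the virial identity
$$ \frac{d^2}{dt^2}\int(x\cdot\nu)^2\eta\ dx=2c_s^2m+2\int\Sigma:(\nu\otimes\nu)\ dx .$$
The integral on the left is $m(v\cdot\nu)^2t^2+O(t)$. Hence the time average of $\int\Sigma:(\nu\otimes\nu)$ equals $m((v\cdot\nu)^2-c_s^2)$. When $|v|>c_s$ we can choose $\nu$ on the cone $v\cdot\nu=c_s$. Such vectors span $\R^d$, so positivity forces $\Sigma$ to vanish on average.

For a general solution, neither $m$ nor the second moment is finite. Gravejat \cite{grav} avoids them for travelling waves by taking the Fourier transform of the profile equation and letting the frequency tend to zero along the resonant surface $\xi\cdot v=\omega(\xi)$. We use the same resonance and the same positivity, but in a form which survives time dependence.

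We replace the weight $(x\cdot\nu)^2$ by an exact free sound wave of wavelength $\lambda$, essentially the Mach cone of the path. Its Hessian is bounded, is positive definite near the path, and has $L^2$ norm of order $T^{1/2}$ for a path of duration $T$. A persistent structure contributes a multiple of $T$ to the resulting identity, while the boundary terms are of order $T^{1/2}$. The remaining errors come from energy at distances between $\lambda$ and $T$, and from the bending of the path. Both are small for a suitable choice of scales.

The general principle that finite energy limits the emitted radiation, and so constrains the motion of its source, goes back in rigorous form to work such as that of Komech and Spohn \cite{ks} on charged particles. Virial arguments in which a linear conserved density has a positive flux appear in \cite{dbm,mp}.

\section{Local conservation laws}\label{law-sec}

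\begin{lemma}[Solutions are acoustic flows]\label{gp-flow}
Let $u$ be a solution of \eqref{gp} of energy at most $E$. Then
$$ \eta:=|u|^2-1,\quad j:=2\Im(\bar u\nabla u),\quad \Sigma:=4\Re(\nabla\bar u\otimes\nabla u)+\eta^2\operatorname{Id} $$
form an acoustic flow with $c_s=\sqrt2$, $\kappa=1$, and $A$ depending only on $E$. Moreover $\tr\Sigma\ge8e(u)$.
\end{lemma}

\begin{proof}
Clearly $\Sigma\ge0$, and $\tr\Sigma=4|\nabla u|^2+d\eta^2$ lies between $8e(u)$ and $12e(u)$. Since $|u|\le1+|\eta|$, we have $|j|\le2|\nabla u|+2|\eta||\nabla u|$, which is bounded in $L^2+L^1$.

If $iw_t+\Delta w=f$ with $w,f$ smooth in $x$, and $j_w:=2\Im(\bar w\nabla w)$, then direct computation gives $\partial_t|w|^2+\dv j_w=2\Im(\bar wf)$ and
$$ \partial_tj_w+4\dv\Re(\nabla\bar w\otimes\nabla w)-\nabla\Delta|w|^2=4\Re(\bar f\nabla w)-2\nabla\Re(\bar wf). $$
We apply these identities to spatial mollifications of $u$ and of $f:=\eta u$. By Sobolev embedding $f\in C(I;L^2_\loc)$, so the mollification can be removed in every term. In the limit $\Im(\bar uf)=0$, and the right-hand side of the second identity is
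$$ \nabla(\eta^2)-2\nabla(\eta+\eta^2)=-2\nabla\eta-\nabla(\eta^2). $$
This gives \eqref{laws}.
\end{proof}

For a smooth function $g:\R^d\to\C$ we define the matrix field
\begin{equation}\label{Hg}
H_g(t,x):=\Re\int_{\R^d}\chi(\xi)g(\xi)\,n(\xi)\,e^{i(x\cdot\xi-t\omega_\lambda(\xi))}\ d\xi .
\end{equation}
It suffices that $g$ be smooth near the support of $\chi$. The next lemma is the only place in the proof of Theorem \ref{general} where the equations \eqref{laws} are used.

\begin{lemma}[Testing against sound waves]\label{dual}
For every acoustic flow on $[0,T]$,
$$ \left|\frac1T\int_0^T\int_{\R^d}\Sigma(t,x):H_g\Big(\frac t\lambda,\frac x\lambda\Big)\ dxdt\right|\lesssim\frac{\lambda^{1+d/2}}T\|\chi g\|_{L^2}. $$
\end{lemma}

\begin{proof}
Let $\phi(t,x):=\lambda^2\Phi(t/\lambda,x/\lambda)$, where
$$ \Phi(t,x):=-\Re\int_{\R^d}|\xi|^{-2}\chi(\xi)g(\xi)e^{i(x\cdot\xi-t\omega_\lambda(\xi))}\ d\xi. $$
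Then $\nabla^2\phi(t,x)=H_g(t/\lambda,x/\lambda)$ and $\phi_{tt}-c_s^2\Delta\phi+\kappa\Delta^2\phi=0$. All derivatives of $\phi$ are Schwartz in $x$, uniformly for $t\in[0,T]$. We may therefore test \eqref{laws} against $\phi_t$ and $\nabla\phi$. The function $Q(t):=\int(j\cdot\nabla\phi-\eta\phi_t)\ dx$ then obeys, in the sense of distributions,
$$ Q'=\int\eta\,(c_s^2\Delta\phi-\kappa\Delta^2\phi-\phi_{tt})\ dx+\int\Sigma:\nabla^2\phi\ dx=\int\Sigma:\nabla^2\phi\ dx .$$
By Plancherel and Cauchy--Schwarz, the $L^2$ and $L^\infty$ norms of $\nabla_{t,x}\Phi(t)$ are $O(\|\chi g\|_{L^2})$. Hence $|Q(t)|\lesssim\lambda^{1+d/2}\|\chi g\|_{L^2}$ for almost every $t$, and the claim follows.
\end{proof}

\section{The Cherenkov surface}\label{surf-sec}

Let $c\le|v|\le V$ and put
$$ h(\xi):=\xi\cdot v-\omega_\lambda(\xi). $$
By \eqref{speeds}, $|\nabla h|\ge c-c_0$ on the annulus $1\le|\xi|\le2$. So
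$$ \mathcal F_a(y):=\int_{\R^d}\chi(\xi)\,n(\xi)\,e^{iy\cdot\xi}\,\delta(h(\xi)-a)\ d\xi $$
is well defined, and is smooth and compactly supported in $a\in\R$. Let
$$ a_0:=\min(1,c_s/2,c_1-c_0). $$

\begin{lemma}[Positivity and decay]\label{surface}
There is $m_0>0$, depending only on the fixed parameters, such that for $|a|\le a_0$,
$$ \mathcal F_a(0)\ge m_0\operatorname{Id},\qquad |\mathcal F_a(y)|\lesssim\langle y\rangle^{-(d-2)/2}. $$
Also, for $0<\delta\le a_0$, the part of the annulus where $|h|\le\delta$ has measure $O(\delta)$.
\end{lemma}

\begin{proof}
Rotate so that $v=|v|e_1$. Write $\xi=\rho(z,\sqrt{1-z^2}\,\sigma)$ with $\sigma\in S^{d-2}$, where $S^0=\{\pm1\}$ carries counting measure. Then
$$ d\xi=\rho^{d-1}(1-z^2)^{(d-3)/2}\,d\rho\,dz\,d\sigma,\qquad h=\rho|v|z-\omega_\lambda(\rho). $$
The equation $h=a$ reads $z=z(\rho):=(\omega_\lambda(\rho)+a)/(\rho|v|)$. By \eqref{speeds}, $z(\rho)$ lies in the compact subinterval $[c_s/2V,\,c_1/c]$ of $(0,1)$. This proves the last claim. Writing $y=(y_1,y')$, it also gives
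$$ \mathcal F_a(y)=\frac1{|v|}\int_1^2\int_{S^{d-2}}\chi(\rho)\rho^{d-2}(1-z^2)^{\frac{d-3}2}\,n(\xi)\,e^{i(\rho zy_1+\rho\sqrt{1-z^2}\,y'\cdot\sigma)}\ d\sigma d\rho $$
with $z=z(\rho)$. The average of $n(\xi)$ over $\sigma$ is the diagonal matrix with entries $z^2,\frac{1-z^2}{d-1},\dots,\frac{1-z^2}{d-1}$. These are bounded below, which gives the lower bound on $\mathcal F_a(0)$.

The decay bound is trivial for $d=2$. For $d\ge3$, note that
$$ \partial_\rho(\rho z)=\omega_\lambda'(\rho)/|v|\ge c_s/V. $$
If $|y'|$ is less than a sufficiently small constant times $|y_1|$, the $\rho$-derivative of the phase is therefore $\gtrsim|y|$ in magnitude, and repeated integration by parts in $\rho$ gives rapid decay. Otherwise $|y'|\gtrsim|y|$, and we apply \eqref{sphere} to the integral over $S^{d-2}$.
\end{proof}

\section{The case of uniform motion}\label{ray-sec}

In this section we prove Theorem \ref{general}(i). Given $x_0$, $v$ and a time interval $J$, define a measure $\mu_J$ on $\R^d$, of total mass at most $A$, by
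$$ \mu_J(U):=\frac1{|J|}\int_J\int_{x_0+vt+U}\tr\Sigma\ dxdt .$$

\begin{proposition}[Core controlled by exterior]\label{core}
If $R\ge\lambda_0$ and $T:=|J|\ge4R/a_0$, then
$$ \mu_J(B_R)\lesssim\int_{|y|>R}\min\left(\Big(\frac R{|y|}\Big)^{\frac{d-2}2},\frac T{|y|}\right)d\mu_J(y)+R^{\frac{d+1}2}T^{-\frac12}. $$
\end{proposition}

\begin{proof}
By translating we may take $J=[0,T]$ and $x_0=0$. Put $\lambda:=4R$ and $N:=T/\lambda\ge1/a_0$. Fix a smooth $\theta\ge0$ supported in $[-1/2,1/2]$ with integral one, and let $g:=N\theta(Nh)$. By Lemma \ref{surface}, $\chi g$ is supported on a set of measure $O(1/N)$, so $\|\chi g\|_{L^2}\lesssim N^{1/2}$. For $0\le t\le N$ we have
\begin{align}
H_g(t,vt+y)&=\int_{\R^d}\chi\,N\theta(Nh)\,n\,\cos(y\cdot\xi+th)\ d\xi\label{H1}\\
&=\Re\int_\R N\theta(Na)e^{ita}\mathcal F_a(y)\ da.\label{H2}
\end{align}

If $|y|\le1/4$, the argument of the cosine in \eqref{H1} is at most $1$ in magnitude on the support of the integrand. As the other factors are nonnegative, Lemma \ref{surface} gives
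$$ H_g(t,vt+y)\ge\tfrac12m_0\operatorname{Id}. $$
For general $y$, formula \eqref{H2} gives $|H_g(t,vt+y)|\lesssim\langle y\rangle^{-(d-2)/2}$. In addition, the gradient of $\chi N\theta(Nh)\,n\,e^{ith}$ is $O(N^2)$ and is supported on a set of measure $O(1/N)$. One integration by parts in \eqref{H1} therefore gives $|H_g(t,vt+y)|\lesssim N/|y|$.

We insert these bounds into Lemma \ref{dual}. The right-hand side there is $O(\lambda^{1+d/2}T^{-1}N^{1/2})=O(R^{(d+1)/2}T^{-1/2})$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
We may assume that $T$ is large, and we write $\mu:=\mu_J$. We iterate Proposition \ref{core} by the hole-filling method of Widman \cite{widman}.

Suppose first that $d\ge3$. Let
$$ w_R(y):=\min(1,(R/|y|)^{1/2}),\qquad m(R):=\int w_R\ d\mu. $$
The difference $w_R-w_{R/2}$ is nonnegative, and equals $(1-2^{-1/2})w_R$ outside $B_R$. Put $R_*:=T^{1/(2d+2)}$. For $R_*^{1/2}\le R\le R_*$, Proposition \ref{core} gives
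$$ m(R)\le C\big(m(R)-m(R/2)\big)+CT^{-1/4} $$
for some $C>1$. That is,
$$ m(R/2)\le(1-C^{-1})m(R)+T^{-1/4}. $$
We apply this $\lfloor\frac12\log_2R_*\rfloor$ times, starting from $m(R_*)\le A$. Since $m$ is nondecreasing, we obtain $m(R_*^{1/2})\lesssim T^{-\gamma}$ for some $\gamma>0$. As $r(T)=R_*^{1/2}$ and $\mu(B_R)\le m(R)$, this is the claim after renaming $\gamma$.

Now let $d=2$, and let $R$ be large with $R^4\le T$. Divide $J$ into equal intervals of length between $R^4$ and $2R^4$. Apply Proposition \ref{core} on each of them and average. This gives
$$ \mu(B_R)\le C\mu(B_{R^5}\setminus B_R)+CR^{-1/2}, $$
and hence $\mu(B_R)\le\vartheta\mu(B_{R^5})+R^{-1/2}$ with $\vartheta:=C/(C+1)<1$. We apply this with $R=(\log T)^{5^k}$ for $k=0,1,\dots$, for as long as $R^4\le T$. The number $k_0$ of steps obeys $5^{k_0}\ge\log T/(4\log\log T)$. Thus, for some $\gamma>0$,
$$ \mu(B_{\log T})\lesssim\vartheta^{k_0}+(\log T)^{-1/2}\lesssim(\log T)^{-\gamma}. \qedhere $$
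\end{proof}

Theorem \ref{ray} follows at once from this and Lemma \ref{gp-flow}.

\begin{proof}[Proof of Corollary \ref{breather}]
Let $v:=x_1/T_0$. The function $e(u)(t,vt+y)$ is $T_0$-periodic in $t$. For fixed $R$, its integral over $|y|\le R$ thus has the same average over $[0,T_0]$ as over $[0,kT_0]$. By Theorem \ref{ray}, this average tends to zero as $k\to\infty$. So $e(u)$ vanishes identically, and then $u_t=0$ by \eqref{gp}.
\end{proof}

\section{Nearly uniform motion}\label{near-sec}

From now on $d\ge3$. The test wave of the previous section has a fixed phase along a straight line. It is of no use for a path which strays from that line by more than a wavelength. We now build a test wave from the path itself. We only require the velocity to be close to a constant in the mean, so the path may stray by a small multiple of its whole length.

\begin{proposition}[Core controlled by an annulus]\label{near}
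There is a constant $R_0$ with the following property. Let $R\ge R_0$ and $T:=R^{d+2}$. Consider an acoustic flow and a $V$-Lipschitz path $p$ on an interval $J$ of length $T$. Suppose that
$$ \frac1T\int_J|\dot p-v|\ dt\le\beta^2 $$
for some $\beta\ge0$ and some $v$ with $c\le|v|\le V$. Then
$$ \frac1T\int_J\int_{|x-p(t)|\le R}\tr\Sigma\ dxdt\lesssim\frac1T\int_J\int_{R<|x-p(t)|\le R^{d+3}}\tr\Sigma\ dxdt+\beta+R^{-1/2}. $$
\end{proposition}

The proof occupies the rest of the section. We may take $J=[0,T]$ and $\beta>0$. We may also assume $\beta\le c-c_2$, since the left-hand side is at most $A$.

Let $0<r_0\le1$ be a constant to be chosen in the last step, and set
$$ \lambda:=R/r_0,\qquad N:=T/\lambda,\qquad X(t):=p(\lambda t)/\lambda\quad(0\le t\le N). $$
We take $R_0$ large enough that $\lambda\ge\lambda_0$, $N\ge1$ and $R\ge2(V+c_1)$. The implied constants below do not depend on $r_0$ until it has been fixed.

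\subsection{First step: the good times and the test wave}

Let $G$ be the closed set of all $s\in[0,N]$ such that
\begin{equation}\label{good}
|X(t)-X(s)-(t-s)v|\le\beta|t-s|\qquad\text{for all }t\in[0,N].
\end{equation}
If $s\in[0,N]\setminus G$, the uncentred maximal function of $|\dot X-v|1_{[0,N]}$ exceeds $\beta$ at $s$. The Hardy--Littlewood inequality therefore gives
\begin{equation}\label{bad}
|[0,N]\setminus G|\lesssim\beta N .
\end{equation}
Seen from a good time, the path is supersonic at every time lag:
\begin{equation}\label{super}
|X(t)-X(s)|\ge c_2|t-s|\qquad\text{for }s\in G,\ t\in[0,N].
\end{equation}

Let $K$ denote the field \eqref{Hg} with $g\equiv1$. Now define
$$ g(\xi):=\int_Ge^{-i(X(s)\cdot\xi-s\omega_\lambda(\xi))}\ ds,\qquad H:=H_g, $$
so that
$$ H(t,x)=\int_GK(t-s,x-X(s))\ ds .$$
The integral runs over times both before and after $t$, which is why $H$ is a free wave.

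Expanding the square, and using \eqref{super} with \eqref{outside}, we find
\begin{equation}\label{l2}
\begin{split}
\|\chi g\|_{L^2}^2&=\int_G\int_G\int_{\R^d}\chi^2e^{i((X(s')-X(s))\cdot\xi-(s'-s)\omega_\lambda)}\ d\xi\,ds\,ds'\\
&\lesssim\int_G\int_G\langle s-s'\rangle^{-3}\ ds\,ds'\lesssim N .
\end{split}
\end{equation}

\subsection{Second step: bounds away from the path}

\begin{lemma}[No strong caustics]\label{bounded}
For $t\in[0,N]$ and $x\in\R^d$ we have $|H(t,x)|\lesssim1$. If $|x-X(t)|\ge RN$, then $|H(t,x)|\lesssim1/N$.
\end{lemma}

\begin{proof}
Let $Z:=\{s\in G:|x-X(s)|\le c_1|t-s|\}$. By \eqref{outside}, the times in $G\setminus Z$ contribute at most $O(\int_\R\langle t-s\rangle^{-3}ds)=O(1)$ to $H(t,x)$. If $s,s'\in Z$, then \eqref{super} gives
$$ c_2\big||t-s|-|t-s'|\big|\le|X(s)-X(s')|\le c_1(|t-s|+|t-s'|). $$
Hence $|t-s|\le\Lambda|t-s'|$, where $\Lambda:=(c_2+c_1)/(c_2-c_1)$. So all the lags $|t-s|$ with $s\in Z$ are comparable to one another. By \eqref{everywhere} and $d\ge3$, the contribution of $Z$ is
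$$ \lesssim\int_Z\langle t-s\rangle^{-1}\ ds\le4\log\Lambda .$$
This proves the first bound.

If $|x-X(t)|\ge RN$, then $|x-X(s)|\ge(R-V)N\ge c_1N$ for all $s\in[0,N]$. By \eqref{outside} the integrand defining $H$ is $O(N^{-3})$, which gives the second bound.
\end{proof}

\begin{remark}\label{caustic}
This lemma is the only place where $d\ge3$ is needed. In the plane $K$ decays only like $|t|^{-1/2}$, and a slightly curved path can focus its Mach cone onto a caustic where $H$ is large. We do not know how to control the energy which might sit there.
\end{remark}

\subsection{Third step: positivity near the path}

\begin{lemma}\label{positive}
For $t\in[0,N]$ and $|y|\le r_0$,
$$ H(t,X(t)+y)=2\pi\mathcal F_0(0)+O(r_0+\beta+b(t)), $$
where $b(t):=\int_{\R\setminus G}\langle t-s\rangle^{-3}\ ds$. Moreover $\frac1N\int_0^Nb(t)\ dt\lesssim\beta+1/N$.
\end{lemma}

\begin{proof}
We have $K(\tau,\tau v)=\int_\R\cos(\tau a)\mathcal F_a(0)\ da$, so by Fourier inversion
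$$ \int_\R K(\tau,\tau v)\ d\tau=2\pi\mathcal F_0(0). $$
By \eqref{outside}, $|K(\tau,\tau v)|\lesssim\langle\tau\rangle^{-3}$. Therefore
$$ \int_GK(t-s,(t-s)v)\ ds=2\pi\mathcal F_0(0)+O(b(t)). $$

Now let $s\in G$. By \eqref{good}, the points $(t-s)v$ and $X(t)+y-X(s)$ are at distance at most $r_0+\beta|t-s|$. Every point $z$ of the segment joining them obeys $|z|\ge c_2|t-s|-1$. This is at least $c_1|t-s|$ unless $|t-s|=O(1)$. In either case $|\nabla_xK(t-s,z)|\lesssim\langle t-s\rangle^{-3}$, by Lemma \ref{disp}. Hence
$$ |K(t-s,X(t)+y-X(s))-K(t-s,(t-s)v)|\lesssim(r_0+\beta|t-s|)\langle t-s\rangle^{-3}. $$
Integrating over $s\in G$ proves the first claim. For the second, Fubini's theorem gives $\int_0^Nb\lesssim|[0,N]\setminus G|+1$, and we apply \eqref{bad}.
\end{proof}

\subsection{Conclusion}

By Lemma \ref{surface} we have $2\pi\mathcal F_0(0)\ge2\pi m_0\operatorname{Id}$. We now fix $r_0$ so small that the $O(r_0)$ error in Lemma \ref{positive} is at most $m_0$ in norm. By Lemma \ref{dual} and \eqref{l2},
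$$ \frac1T\int_0^T\int_{\R^d}\Sigma:H\Big(\frac t\lambda,\frac x\lambda\Big)\ dxdt\lesssim\lambda^{\frac{d+1}2}T^{-\frac12}\lesssim R^{-1/2}. $$
We split the spatial integral into three regions.
\begin{itemize}
\item Where $|x-p(t)|\le R=r_0\lambda$, Lemma \ref{positive} bounds the integrand below by $\big(m_0-O(\beta+b(t/\lambda))\big)\tr\Sigma$. The error term contributes $O(\beta+1/N)$.
\item Where $R<|x-p(t)|\le R^{d+3}$, the integrand is $O(\tr\Sigma)$ by Lemma \ref{bounded}.
\item Where $|x-p(t)|>R^{d+3}=\lambda RN$, the integrand is $O(\tr\Sigma/N)$ by the same lemma.
\end{itemize}
Since $1/N\lesssim R^{-1/2}$, Proposition \ref{near} follows. \qed

\section{The general case}\label{gen-sec}

It remains to find scales at which the path is nearly uniform and the annulus in Proposition \ref{near} carries little energy. We obtain both from one application of the pigeonhole principle. For the path, this is the familiar martingale form of quantitative differentiation (see \cite{cheeger}).

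\begin{proof}[Proof of Theorem \ref{general}(ii)]
It suffices to prove, for every $\delta>0$, the bound
\begin{equation}\label{goal}
|p(b)-p(a)|\le(c+\delta)(b-a)+V|F|+L
\end{equation}
with $L$ allowed to depend on $\delta$. Indeed, the theorem then follows by applying \eqref{goal} with $c$ replaced by a slightly smaller supersonic speed.

Let $k_0$ be a large integer, and let $\ell_0\ge\max(R,R_0,V+1)$ be a large power of two. Both will be chosen below. Define
$$ \ell_{k+1}:=\ell_k^{2d+7},\qquad \rho_k:=\ell_k^2,\qquad T_k:=\rho_k^{d+2}. $$
These are powers of two, and $\ell_k\le T_k\le\ell_{k+1}$. Let $I$ be the longest initial segment of $[a,b]$ whose length is a multiple of $\ell_{k_0}$. The rest of $[a,b]$ accounts for a displacement of at most $L:=V\ell_{k_0}$. So we may assume that $I$ has positive length, and need only estimate the displacement over $I$.

For a power of two $\ell\le\ell_{k_0}$, let $\mathbf E_\ell$ denote averaging over the intervals of the partition of $I$ into pieces of length $\ell$. These partitions are nested. The functions $\mathbf E_{\ell_k}\dot p-\mathbf E_{T_k}\dot p$, $0\le k<k_0$, are therefore orthogonal projections of $\dot p$ onto mutually orthogonal subspaces of $L^2(I)$. Also, the annuli $\ell_k<|x-p(t)|\le\ell_{k+1}$ are disjoint. Hence there is $k<k_0$ such that
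\begin{equation}\label{pigeon}
\int_I|\mathbf E_{\ell_k}\dot p-\mathbf E_{T_k}\dot p|^2\ dt+\int_I\int_{\ell_k<|x-p(t)|\le\ell_{k+1}}\tr\Sigma\ dxdt\le\frac{V^2+A}{k_0}|I| .
\end{equation}

Fix this $k$. Let $p_k$ be the piecewise linear interpolant of $p$ with step $\ell_k$. It is $V$-Lipschitz, it satisfies $\dot p_k=\mathbf E_{\ell_k}\dot p$, and $|p_k-p|\le V\ell_k$. By the choice of $\ell_0$,
\begin{align*}
\{|x-p(t)|\le R\}&\subset\{|x-p_k(t)|\le\rho_k\},\\
\{\rho_k<|x-p_k(t)|\le\rho_k^{d+3}\}&\subset\{\ell_k<|x-p(t)|\le\ell_{k+1}\}.
\end{align*}

Partition $I$ into blocks $J$ of length $T_k$. Let $v_J$ be the average of $\dot p$ over $J$, and let $S$ be the union of the blocks with $|v_J|\ge c$. On each such block we apply Proposition \ref{near} to the path $p_k$, with radius $\rho_k$, velocity $v_J$, and
$$ \beta_J:=\left(\frac1{|J|}\int_J|\dot p_k-v_J|^2\ dt\right)^{1/4}. $$
By H\"older's inequality and \eqref{pigeon}, $\sum_J|J|\beta_J\lesssim k_0^{-1/4}|I|$. Summing over the blocks and using \eqref{pigeon} again, we obtain
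$$ \int_S\int_{|x-p(t)|\le R}\tr\Sigma\ dxdt\lesssim(k_0^{-1/4}+\ell_0^{-1})|I| .$$
The inner integral is at least $\eps$ outside $F$, so
$$ |S|\le|F|+C\eps^{-1}(k_0^{-1/4}+\ell_0^{-1})|I| .$$
We choose $k_0$ and $\ell_0$ so that the last term is at most $\delta|I|/V$. The displacement of $p$ over $I$ is at most
$$ \sum_J|J||v_J|\le c|I|+V|S|\le(c+\delta)|I|+V|F|, $$
and \eqref{goal} follows.
\end{proof}

\begin{remark}
The proof is effective. With the other parameters fixed, it gives $L\le\exp\exp(C\eps^{-4})$ for small $\eps$. We do not expect this to be close to optimal.
\end{remark}

Theorem \ref{main} assumes only that the path is continuous. The next lemma shows that such a path is automatically Lipschitz on large scales.

\begin{lemma}[Crude speed bound]\label{crude}
Under the hypotheses of Theorem \ref{main} there are $\tau,D>0$, depending only on $E,R,\eps$, such that $|x(t)-x(s)|\le D$ whenever $|t-s|\le\tau$.
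\end{lemma}

\begin{proof}
In this proof the implied constants depend on $E$ and $R$. Let $B$ be any ball of radius $R$, and let $\zeta$ be a translate of a fixed smooth cutoff which equals one on $B$. The energy bounds $u(t)$ in $H^1$, and hence in $L^6$, on a ball containing the support of $\zeta$. By \eqref{gp}, $\|\zeta u_t\|_{H^{-1}}\lesssim1$.

Let $f:=\zeta(u(t)-u(s))$. Then $\|f\|_{H^{-1}}\lesssim|t-s|$ and $\|f\|_{H^1}\lesssim1$. Interpolation gives $\|f\|_{L^2}\lesssim|t-s|^{1/2}$, and the Gagliardo--Nirenberg inequality gives $\|f\|_{L^4}\lesssim|t-s|^{1/8}$. Consequently
$$ \|\eta(t)-\eta(s)\|_{L^2(B)}\lesssim|t-s|^{1/8},\qquad\text{where }\eta=|u|^2-1. $$

So if $\tau$ is small enough, \eqref{persist} implies that
$$ \int_{|y-x(t)|\le R}\eta(s,y)^2\ dy\ge\eps/4\qquad\text{whenever }|t-s|\le\tau .$$
Since $\int\eta(s)^2\le4E$, at most $16E/\eps$ of the balls occurring here can have disjoint interiors. But by continuity, between times $s$ and $t$ the path visits points at each distance $0,2R,4R,\dots$ from $x(s)$, up to $|x(t)-x(s)|$. The balls of radius $R$ around these points have disjoint interiors. The claim follows with $D:=32RE/\eps$.
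\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $b-a<\tau$, we use Lemma \ref{crude} directly. Otherwise, divide $[a,b]$ into equal intervals of length between $\tau/2$ and $\tau$, and let $p$ be the corresponding piecewise linear interpolant of $x$. By Lemma \ref{crude}, $p$ is $V$-Lipschitz with $V:=\max(c,2D/\tau)$, and $|p-x|\le2D$. By Lemma \ref{gp-flow} and \eqref{persist},
$$ \int_{|y-p(t)|\le R+2D}\tr\Sigma(t,y)\ dy\ge\eps\qquad\text{for all }t\in[a,b]. $$
We apply Theorem \ref{general}(ii) with radius $R+2D$. The set $F$ is empty, and $p$ agrees with $x$ at $a$ and $b$, so the stated bound follows. For the last assertion, apply this bound on $[0,t]$, let $t\to+\infty$, and then let $c$ decrease to $\sqrt2$.
\end{proof}

\appendix

\section{Dispersive estimates}\label{disp-sec}

We use the standard bound
\begin{equation}\label{sphere}
\left|\int_{S^k}f(\sigma)e^{iy\cdot\sigma}\ d\sigma\right|\lesssim_f\langle y\rangle^{-k/2}\qquad(k\ge1,\ f\in C^\infty(S^k)),
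\end{equation}
in which the constant is controlled by finitely many derivatives of $f$; see \cite[Chapter VIII]{stein}.

\begin{lemma}\label{disp}
Let $f$ be a fixed smooth function supported in $1\le|\xi|\le2$, and let
$$ I_f(t,x):=\int_{\R^d}f(\xi)e^{i(x\cdot\xi-t\omega_\lambda(\xi))}\ d\xi .$$
Then, uniformly in $\lambda\ge\lambda_0$,
\begin{align}
|I_f(t,x)|&\lesssim_f\langle t\rangle^{-(d-1)/2}&&\text{for all }t,x,\label{everywhere}\\
|I_f(t,x)|&\lesssim_f\langle x\rangle^{-3}\lesssim\langle t\rangle^{-3}&&\text{for }|x|\ge c_1|t|.\label{outside}
\end{align}
In particular, these bounds hold for the entries of $K$ and $\nabla_xK$.
\end{lemma}

\begin{proof}
Suppose that $|x|\ge c_1|t|$. By \eqref{speeds}, the gradient of the phase has magnitude at least $(1-c_0/c_1)|x|$, and its higher derivatives are $O(|t|)=O(|x|)$. Repeated integration by parts gives \eqref{outside}.

If $|x|\le c_s|t|/2$, the gradient of the phase has magnitude at least $c_s|t|/2$, and the same argument gives decay faster than any power of $|t|$. If $|x|>c_s|t|/2$, we use polar coordinates. As $\omega_\lambda$ is radial, \eqref{sphere} bounds the integral over each sphere by $O(\langle x\rangle^{-(d-1)/2})=O(\langle t\rangle^{-(d-1)/2})$. This proves \eqref{everywhere}.
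\end{proof}

\begin{thebibliography}{99}

\bibitem{br} J. Bellazzini, D. Ruiz, \emph{Finite energy traveling waves for the Gross--Pitaevskii equation in the subsonic regime}, Amer. J. Math. \textbf{145} (2023), 109--149.

\bibitem{bs} F. B\'ethuel, J.-C. Saut, \emph{Travelling waves for the Gross--Pitaevskii equation I}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{70} (1999), 147--238.

\bibitem{dbm} A. de Bouard, Y. Martel, \emph{Non existence of $L^2$-compact solutions of the Kadomtsev--Petviashvili II equation}, Math. Ann. \textbf{328} (2004), 525--544.

\bibitem{cheeger} J. Cheeger, \emph{Quantitative differentiation: a general formulation}, Comm. Pure Appl. Math. \textbf{65} (2012), 1641--1670.

\bibitem{fg} J. Fr\"ohlich, Z. Gang, \emph{Emission of Cherenkov radiation as a mechanism for Hamiltonian friction}, Adv. Math. \textbf{264} (2014), 183--235.

\bibitem{gerard} P. G\'erard, \emph{The Cauchy problem for the Gross--Pitaevskii equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 765--779.

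\bibitem{grav} P. Gravejat, \emph{A non-existence result for supersonic travelling waves in the Gross--Pitaevskii equation}, Comm. Math. Phys. \textbf{243} (2003), 93--103.

\bibitem{grav2} P. Gravejat, \emph{Limit at infinity and nonexistence results for sonic travelling waves in the Gross--Pitaevskii equation}, Differential Integral Equations \textbf{17} (2004), 1213--1232.

\bibitem{ghn} Z. Guo, Z. Hani, K. Nakanishi, \emph{Scattering for the 3D Gross--Pitaevskii equation}, Comm. Math. Phys. \textbf{359} (2018), 265--295.

\bibitem{gnt} S. Gustafson, K. Nakanishi, T.-P. Tsai, \emph{Scattering theory for the Gross--Pitaevskii equation in three dimensions}, Commun. Contemp. Math. \textbf{11} (2009), 657--707.

\bibitem{jpr} C. A. Jones, S. J. Putterman, P. H. Roberts, \emph{Motions in a Bose condensate V. Stability of solitary wave solutions of nonlinear Schr\"odinger equations in two and three dimensions}, J. Phys. A \textbf{19} (1986), 2991--3011.

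\bibitem{jr} C. A. Jones, P. H. Roberts, \emph{Motions in a Bose condensate IV. Axisymmetric solitary waves}, J. Phys. A \textbf{15} (1982), 2599--2619.

\bibitem{ks} A. Komech, H. Spohn, \emph{Long-time asymptotics for the coupled Maxwell--Lorentz equations}, Comm. Partial Differential Equations \textbf{25} (2000), 559--584.

\bibitem{landau} L. D. Landau, \emph{The theory of superfluidity of helium II}, J. Phys. USSR \textbf{5} (1941), 71--90.

\bibitem{maris08} M. Mari\c{s}, \emph{Nonexistence of supersonic traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, SIAM J. Math. Anal. \textbf{40} (2008), 1076--1103.

\bibitem{maris13} M. Mari\c{s}, \emph{Traveling waves for nonlinear Schr\"odinger equations with nonzero conditions at infinity}, Ann. of Math. \textbf{178} (2013), 107--182.

\bibitem{mp} C. Mu\~noz, G. Ponce, \emph{Breathers and the dynamics of solutions in KdV type equations}, Comm. Math. Phys. \textbf{367} (2019), 581--598.

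\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971), 299--308.

\end{thebibliography}

\end{document}
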